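\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Pentagon Equations and Modular Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goncharov's modular complex of $\GL_m(\Z)$ is built from the linearized double shuffle relations. In ranks $2$ and $3$ it is a resolution of the Steinberg module. We prove that it is not a resolution for any $m\geq 8$.

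The obstruction comes from a generalized pentagon equation in which a group of marked points is translated to infinity. Its linearization does not follow from the linearized double shuffle or Kashiwara--Vergne relations. The missing relations span a $\GL_m(\Z)$-module whose coinvariants are dual to the weight $m$ part of $[\grt,\grt]$. In particular, exponentially many new families of relations are needed.
\end{abstract}

\section{Introduction}

The infinitesimal form of Drinfeld's pentagon equation \cite{Dr} is the following condition on a Lie polynomial $\psi$, with values in the Drinfeld--Kohno Lie algebra $\mathfrak t_4$:
\begin{multline}\label{eq:pentagon}
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23}).
\end{multline}
By Furusho's theorem \cite{Fu1}, its solutions of weight at least $3$ form the Grothendieck--Teichm\"uller Lie algebra $\grt$. The structure of this Lie algebra was determined recently.

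\begin{Th}[\cite{Br,OAI}, see also \cite{W}]\label{th:DD}
The Lie algebra $\grt$ is free, with one generator $\sigma_n$ in each odd weight $n\geq3$.
\end{Th}

Alekseev, Naef and Ren \cite{ANR1} extended the pentagon equation to regularized holonomies with many marked points. Its first order term governs brackets and coactions of Goldman--Turaev type \cite{ANR2}, and so leads to the Kashiwara--Vergne (KV) equations. A central question in the subject is how much is lost in passing from the pentagon to such weaker equations. There are embeddings
\begin{equation}\label{eq:chain}
\grt\hookrightarrow\mathfrak{dmr}_0\hookrightarrow\mathfrak{krv}_2
\end{equation}
into the double shuffle and KV Lie algebras \cite{Fu2,AT,Sch,EF}. They are conjectured to be isomorphisms in weights $\geq3$.

The standard approach to these conjectures is to linearize the equations by passing to the associated graded for the depth filtration. Goncharov \cite{G1,G2} observed that in depth $m$ the linearized double shuffle relations define a single $\GL_m(\Z)$-module, independent of the weight and of the cyclotomic level. We recall its definition.

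Let $L$ be a lattice of rank $m$. A \emph{simplex} is a tuple $c=(z_0,\dots,z_m)$ of points of $L$, up to translation, whose differences $v_i=z_i-z_{i-1}$ form a basis. We also write $c=[v_1,\dots,v_m]$. Let $M(L)$ be the $\Q$-span of the simplices modulo cyclic rotation of the points and the relations
\begin{subequations}
\begin{equation}\label{eq:sh1}
\sum_{u\in\Sh(z_0\cdots z_{k-1},\,z_k\cdots z_{m-1})}(u,z_m)=0,
\end{equation}
\begin{equation}\label{eq:sh2}
\sum_{u\in\Sh(v_1\cdots v_k,\,v_{k+1}\cdots v_m)}[u]=0.
\end{equation}
\end{subequations}
Here $0<k<m$, and $\Sh$ denotes the set of shuffles of two words. For $m\geq2$ the cyclic symmetry follows from the other relations \cite{G1}. We put $M_m=M(\Z^m)$.

For a lattice $\Lambda$, the sum $\mathbf M(\Lambda)=\bigoplus_L M(L)$ over all nonzero direct summands $L\subset\Lambda$ is a Lie coalgebra \cite{G1,G2}, with cobracket
\begin{equation}\label{eq:delta}
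\delta(z_0,\dots,z_m)=\sum_{\rm cyclic}\ \sum_{k=1}^{m-1}(z_0,\dots,z_k)\wedge(z_0,z_{k+1},\dots,z_m).
\end{equation}
The \emph{modular complex} $C^\bullet(\Lambda)$ is the part of its Chevalley--Eilenberg complex given by
\[
C^k(\Lambda)=\bigoplus_{\Lambda=L_1\oplus\dots\oplus L_k}M(L_1)\wedge\dots\wedge M(L_k),\qquad 1\leq k\leq\operatorname{rank}\Lambda,
\]
where the decompositions are unordered.

In ranks $2$ and $3$, Goncharov proved that this complex is quasi-isomorphic to the Voronoi complex. Its only cohomology is then the Steinberg module, in top degree. This comparison is the source of the link between multiple zeta values and the cohomology of $\GL_m(\Z)$. Our first result is that it does not extend to all ranks.

\begin{Th}\label{th:nonexact}
There is an integer $2\leq m_0\leq8$ such that
\[
H^{m-m_0+1}\big(C^\bullet(\Z^m)\big)\neq0\qquad\text{for all } m\geq m_0.
\]
In particular, for every $m\geq8$ the modular complex has cohomology below its top degree, and it is not a resolution of the Steinberg module.
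\end{Th}

The reason is that the double shuffle relations miss a part of the pentagon equation. Let $c=(z_0,\dots,z_m)$ be a simplex with $m\geq2$, and let $h=(h_0,\dots,h_m)\in\{0,1\}^{m+1}$ be a nonconstant coloring of its points.

\begin{Def}\label{def:Pi}
A \emph{contraction} of $(c,h)$ removes $z_0,\dots,z_{m-1}$ from the list $c$, one at a time and in any order. On being removed, each point selects a neighbor of the opposite color in the current list. The sign $\varepsilon$ of the contraction is $-1$ to the number of left neighbors selected. Each step defines a vector, namely the point of color $0$ minus the point of color $1$. Call these vectors $d_m,\dots,d_1$, in the order in which they occur, and put
\begin{equation}\label{eq:Pi}
D_h(c)=\sum_{\rm contractions}\varepsilon\,(d_1,\dots,d_m,0),\qquad \Pi_h(c)=c-D_h(c).
\end{equation}
We call the $\Pi_h(c)$ \emph{pentagon elements}, and denote their span by $P_m\subset M_m$.
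\end{Def}

The selected pairs form a spanning tree, so $(d_1,\dots,d_m,0)$ is again a simplex. The equations $\Pi_h(c)=0$ are the linearization of the pentagon equation in its confluence form \cite{HS,Fu3}. They hold for multiple polylogarithms modulo products and terms of lower depth (Proposition \ref{prop:mult}). When each color occupies a cyclic interval, they are equivalent to \eqref{eq:sh2} (Lemma \ref{lem:interval}). Thus $P_m$ measures the difference between the two systems of equations.

\begin{Th}\label{th:coinv}
For every $m\geq2$, the coinvariants of $P_m$ are given by
\[
(P_m)_{\GL_m(\Z)}\cong\big([\grt,\grt]_m\big)^*.
\]
\end{Th}

Hence $P_m\neq0$ for $m=8$ and for all $m\geq10$. In these depths, the linearized double shuffle relations do not generate the functional equations of multiple polylogarithms modulo products and lower depth. For instance,
\begin{equation}\label{eq:witness}
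\Pi_h(c)\neq0\ \text{ in } M_8\qquad\text{for}\quad h=(1,0,0,1,0,0,0,0,1).
\end{equation}
The relations \eqref{eq:sh1} and \eqref{eq:sh2} consist of $2(m-1)$ orbits of $\GL_m(\Z)$. By contrast, the number of generators of the module $P_m$ is at least $(1+o(1))\,\alpha^m/m$, where $\alpha=1.3247\ldots$ is the real root of $\alpha^3=\alpha+1$.

The pentagon elements in which one color occurs twice give the linearized KV equations (Remark \ref{rem:KV}). One may hope that allowing a few more points of that color would suffice. It does not.

\begin{Th}\label{th:trunc}
For every $k$ there is an $m$ such that $P_m$ is not spanned by the pentagon elements in which one of the two colors occurs at most $k$ times.
\end{Th}

We do not decide whether the maps \eqref{eq:chain} are isomorphisms. The linearized spaces attached to those Lie algebras consist of equivariant maps with values in polynomials, and the functionals on $M_m$ constructed here are not of that kind. Our results show that the linearized equations are not formally equivalent, so that a proof of their equivalence for polynomials has to use the coefficient module. We also do not determine the exact value of $m_0$.

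The main tool is Theorem \ref{th:gen}, a pentagon equation for Hodge correlators. Its proof follows the method of Hirose and Sato \cite{HS}. Up to conventions, it is a special case of the decomposition relations of Kupers, Rudenko and Sierra \cite{KRS}, and we claim no novelty for the identity itself. The second shuffle relation for correlators, in multiplicative form, is due to Malkin \cite{Ma}. Multiple polylogarithms on a torus were related to the Steinberg module by Charlton, Radchenko and Rudenko \cite{CRR}. Related appearances of the Lie algebra $\grt$ are found in the homology of $\GL_m(\Z)$ \cite{PW} and in genus one \cite{Br2}.

The new step is to realize $M_m$ by correlators on the \emph{additive} group. There the double shuffle relations hold up to single zeta values, whereas the other pentagon elements produce all multiple zeta values.

In Section \ref{sec:cor}, we collect the facts about correlators that we need. In Section \ref{sec:pent}, we prove the generalized pentagon equation and compare it with the double shuffle relations. Section \ref{sec:proofs} contains the proofs of Theorems \ref{th:nonexact}, \ref{th:coinv} and \ref{th:trunc}.

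\section{Hodge correlators}\label{sec:cor}

In this Section, we recall the Hodge theoretic lifts of the coefficients of regularized holonomies. Working with these lifts makes the argument independent of transcendence conjectures.

\subsection{Basic properties}\label{sub:basic}

Let $\cL=\bigoplus_{m\geq1}\cL_m$ be the Lie coalgebra of indecomposables of the Hopf algebra of framed Hodge--Tate structures over $\Q$. We have $\cL_1=\C^\times\otimes\Q$. We write $\log a$ for the class of $a$, and put $\log0=0$.

For complex numbers $z_0,\dots,z_m$, consider the regularized iterated integral $I(\infty;z_0,\dots,z_{m-1};z_m)$ of the forms $dt/(t-z_0),\dots,dt/(t-z_{m-1})$ from $\infty$ to $z_m$. It is a coefficient of a regularized holonomy of the Knizhnik--Zamolodchikov (KZ) connection. The class of its Hodge lift is the \emph{correlator}
\[
\Cor(z_0,\dots,z_m)\in\cL_m.
\]
We use the following properties \cite{G3,G4,G5,CMRR}.

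\begin{enumerate}
\item[(C1)] Correlators are invariant under translations and cyclic rotations, and they satisfy \eqref{eq:sh1}. For $m\geq2$ they are invariant under rescaling of all arguments. They vanish when all arguments coincide, and $\Cor(z_0,z_1)=\log(z_1-z_0)$.
\item[(C2)] Their cobracket is given by formula \eqref{eq:delta}.
\item[(C3)] The class of $I(a;z_1,\dots,z_m;b)$ is $\Cor(z_1,\dots,z_m,b)-\Cor(z_1,\dots,z_m,a)$.
\item[(C4)] The maximal iterated coproduct defines the \emph{symbol}, a morphism $\sym$ from $\cL$ to the Lie coalgebra of words in $\cL_1$ modulo shuffles. For distinct points, $\sym\,\Cor(z_0,\dots,z_m)$ is the class of the tensor defined by $s(z_m)=1$ and
\begin{equation}\label{eq:symbol}
s(z_0,\dots,z_m)=\sum_{i=0}^{m-1}s(z_0,\dots,\widehat{z_i},\dots,z_m)\otimes
\big(\log(z_{i+1}-z_i)-\log(z_i-z_{i-1})\big),
\end{equation}
where the last logarithm is omitted for $i=0$.
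\end{enumerate}
Formula \eqref{eq:symbol} is the usual formula for the total differential of an iterated integral.

\subsection{Families and limits}

Let $U\subset\C$ be the complement of a finite set $E$, with coordinate $w$. Admissible unipotent variations of Hodge--Tate structures on $U$ define a Lie coalgebra $\cL(U)$. Correlators whose arguments are affine functions of $w$, with isolated collisions only in $E$, belong to $\cL(U)$ and satisfy (C1)--(C4).

For $x\in\cL_m(U)$, let $x^{\rm geo}$ be obtained from the symbol of $x$ by replacing each letter $\log f$ with $d\log f$. This is a combination of words in the forms $dw/(w-d)$, $d\in E$, modulo shuffles. For constants $y_1,\dots,y_m$ we have
\begin{equation}\label{eq:geo}
\Cor(y_1,\dots,y_m,w)^{\rm geo}=\frac{dw}{w-y_1}\otimes\dots\otimes\frac{dw}{w-y_m}.
\end{equation}

\begin{Lemma}\label{lem:rigid}
If $x^{\rm geo}=0$, then $x$ is constant, that is, it comes from $\cL_m$.
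\end{Lemma}

\begin{proof}
By Hain and Zucker \cite{HZ}, admissible unipotent variations are the Hodge theoretic representations of the unipotent fundamental group of $U$. So the Lie algebra dual to $\cL(U)$ is an extension of the Lie algebra dual to $\cL$ by the graded Lie algebra of this group. The latter is free on generators of degree one indexed by $E$, and the restriction of $x$ to it is $x^{\rm geo}$.
\end{proof}

We also need Goncharov's specialization theorem \cite{G3}, in its form for correlators \cite{Ma,CMRR}.

\begin{Lemma}\label{lem:limit}
Let $m\geq2$, and let $z_0(\eta),\dots,z_m(\eta)$ be affine functions of $\eta$ whose values at $\eta=0$ are not all equal. Then the limit of $\Cor(z_0(\eta),\dots,z_m(\eta))$ at the tangential base point $\eta=0$ is $\Cor(z_0(0),\dots,z_m(0))$.
\end{Lemma}

\subsection{Correlators at $0$ and $1$}

Let $\cZ\subset\cL$ be the span of the elements $\Cor(h)$, where $h$ is a word in $0$ and $1$. By (C1) and (C2), it is a subcoalgebra with $\cZ_1=0$. Therefore the symbol vanishes on $\cZ$. Put $\cZ^0=\ker(\delta|_{\cZ})$.

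By (C3), $\cZ$ contains the multiple zeta values modulo products, which are the coefficients of the KZ associator. Conversely, all the $\Cor(h)$ come from mixed Tate motives over $\Z$. By \cite{DG,Br}, $\cZ$ is therefore the graded dual of a free Lie algebra $\mathfrak g$ with one generator in each odd weight $\geq3$. The space $\cZ^0$ is spanned by the odd single zeta values, and
\begin{equation}\label{eq:Zquot}
\cZ_m/\cZ^0_m=\big([\mathfrak g,\mathfrak g]_m\big)^*.
\end{equation}

We call a nonconstant word $h$ an \emph{interval word} if it is a cyclic rotation of $1^a0^b$.

\begin{Lemma}\label{lem:Z}
\begin{enumerate}
\item[(i)] If $h$ is an interval word, then $\Cor(h)\in\cZ^0$. These elements span $\cZ^0$.
\item[(ii)] If one of the letters $0,1$ occurs at most $k$ times in $h$, then $\Cor(h)$ is annihilated by all Lie brackets of $k$ elements of $\mathfrak g$.
\end{enumerate}
\end{Lemma}

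\begin{proof}
(i) Put $C(a,b)=\Cor(1^a0^b)$. In \eqref{eq:delta}, the two factors share one point, and factors of a single color vanish. The terms in which the shared point has color $1$ add up to
\[
\sum_{i=1}^{a}\sum_{j=1}^{b-1}C(i,j)\wedge C(a+1-i,b-j).
\]
This sum vanishes, because the involution $(i,j)\mapsto(a+1-i,b-j)$ exchanges the two factors. The same argument applies when the shared point has color $0$. Hence $\delta C(a,b)=0$. By (C3), the class of $\zeta(m)$ is $\pm\big(\Cor(1\,0^{m-1}1)-\Cor(1\,0^m)\big)$, and both words are interval words.

(ii) By (C1) we may exchange $0$ and $1$, so assume that $1$ occurs at most $k$ times. A word with at most one letter $1$ has zero correlator, since $I(\infty;0,\dots,0;1)$ is a multiple of a power of $\log1$. Each application of $\delta$ raises the total number of letters $1$ by at most one. So a term with $k$ factors in an iterated cobracket contains at most $2k-1$ letters $1$, and one of its factors vanishes.
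\end{proof}

\begin{Ex}\label{ex:8}
Put $c_n=\Cor(1,1,0^n)$. The shuffle relations give
\[
\Cor(1,0^a,1,0^b)=(-1)^a\binom{a+b}{a}c_{a+b}.
\]
By cyclic symmetry $c_n=0$ for odd $n$, and also $c_0=0$. Up to sign, $c_2$ and $c_4$ are the classes of $\zeta(3)$ and $\zeta(5)$, which are nonzero.

Take $h=(1,0,0,1,0,0,0,0,1)$. In $\delta\,\Cor(h)$, only the terms whose shared point has color $1$ survive. The three such points contribute, from left to right,
\[
c_2\wedge c_4+6\,c_4\wedge c_2,\qquad c_4\wedge c_2,\qquad c_2\wedge c_4.
\]
Hence $\delta\,\Cor(h)=-5\,c_2\wedge c_4\neq0$, and $\Cor(h)\notin\cZ^0$.
\end{Ex}

\section{The generalized pentagon equation}\label{sec:pent}

In this Section, we evaluate pentagon elements on correlators. Let $\cT(L)$ be the span of the simplices of $L$ modulo cyclic rotation and \eqref{eq:sh1} only. Thus $M(L)$ is the quotient of $\cT(L)$ by \eqref{eq:sh2}. Formula \eqref{eq:Pi} defines elements of $\cT(L)$.

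\subsection{Moving a group of marked points}

An embedding of additive groups $L\subset\C$ turns simplices into configurations of distinct complex numbers. By (C1), it induces a linear map $\Cor:\cT(L)\to\cL_m$.

\begin{Th}\label{th:gen}
For every embedding $L\subset\C$, every simplex $c$ with $m\geq2$ and every nonconstant coloring $h$, we have
\begin{equation}\label{eq:gen}
\Cor\big(\Pi_h(c)\big)=\Cor(h_0,\dots,h_m).
\end{equation}
\end{Th}

\begin{proof}
Translate the points of color $1$ by $w$, that is, put $z_i(w)=z_i+h_iw$. Collisions occur at the values $w=z_j-z_i$ with $h_i=1$ and $h_j=0$. These are nonzero. Let $U$ be their complement, and consider
\[
x(w)=\Cor\big(z_0(w),\dots,z_m(w)\big)-\sum_{\rm contractions}\varepsilon\,\Cor(d_1,\dots,d_m,w)\in\cL_m(U).
\]

The form $d\log(z_i(w)-z_j(w))$ vanishes if $h_i=h_j$. If $h_i=1$ and $h_j=0$, it equals $dw/(w-d)$ with $d=z_j-z_i$. Hence the terms of \eqref{eq:symbol} that survive in the geometric symbol of the first correlator are exactly the contractions, with the signs and the order of Definition \ref{def:Pi}. By \eqref{eq:geo} we get $x^{\rm geo}=0$. So $x$ is constant by Lemma \ref{lem:rigid}.

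The value of $x$ at $w=0$ is the left hand side of \eqref{eq:gen}. To find its limit at infinity, multiply all arguments by $\eta=1/w$ and apply Lemma \ref{lem:limit}. We obtain
\[
\Cor(h_0+\eta z_0,\dots,h_m+\eta z_m)\to\Cor(h),\qquad
\Cor(\eta d_1,\dots,\eta d_m,1)\to\Cor(0,\dots,0,1)=0.
\]
This proves the identity.
\end{proof}

On the multiplicative group, the constant term is absorbed by terms of lower depth. The depth of a correlator is the number of its nonzero arguments minus one. By (C3), a correlator of weight $m$ and depth $m$ is, up to sign and lower depth, a multiple polylogarithm $\mathrm{Li}_{1,\dots,1}$.

\begin{Prop}\label{prop:mult}
Let $e:L\to\C^\times$ be an injective homomorphism. Then
\[
\Cor\big(e(z_0),\dots,e(z_m)\big)-\sum_{\rm contractions}\varepsilon\,\Cor\big(e(d_1),\dots,e(d_m),1\big)
\]
is a linear combination of correlators of depth less than $m$.
\end{Prop}

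\begin{proof}
Put $z_i(w)=e(z_i)w^{h_i}$. In the geometric symbol of $\Cor(z_0(w),\dots,z_m(w))$, a pair of opposite colors gives $dw/(w-e(d))$, a pair of color $1$ gives $dw/w$, and a pair of color $0$ gives zero. The words without the letter $dw/w$ correspond to contractions. The other words correspond, by \eqref{eq:geo}, to correlators with a zero argument.

By Lemma \ref{lem:rigid}, subtracting the correlators $\Cor(y_1,\dots,y_m,w)$ attached to all these words leaves a constant. By Lemma \ref{lem:limit} this constant is $\Cor(h_0e(z_0),\dots,h_me(z_m))$, which has a zero argument. It remains to put $w=1$.
\end{proof}

\subsection{Interval words}

\begin{Lemma}\label{lem:interval}
For $1\leq k\leq m$ and $h=1^k0^{m+1-k}$, we have in $\cT(L)$
\begin{equation}\label{eq:KK}
\Pi_h\big([v_1,\dots,v_m]\big)=[v_1,\dots,v_m]-(-1)^{k-1}\sum_{u\in\Sh(v_{k-1}\cdots v_1,\ v_{k+1}\cdots v_m)}[v_k,u].
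\end{equation}
These elements, for all simplices and all $k$, span the same subspace of $\cT(L)$ as the relations \eqref{eq:sh2}.
\end{Lemma}

\begin{proof}
At each step of a contraction there is exactly one adjacent pair $(z_i,z_j)$ of opposite colors, and one of its two points is removed. The first pair is $(z_{k-1},z_k)$ and the last one is $(z_0,z_m)$. Removing $z_i$ adds $v_i$ to the vector $z_j-z_i$, and removing $z_j$ adds $v_{j+1}$. So contractions correspond to the shuffles $u$ in \eqref{eq:KK}, and $(0,d_m,\dots,d_1)=[v_k,u]$.

The points $z_k,\dots,z_{m-1}$ select left neighbors, so $\varepsilon=(-1)^{m-k}$. Relation \eqref{eq:sh1} and cyclic symmetry give $(d_1,\dots,d_m,0)=(-1)^{m-1}(0,d_m,\dots,d_1)$. This proves \eqref{eq:KK}.

For the second claim, fix a basis and consider a linear functional $f$ on the words obtained by permuting it. By Ree's theorem, $f$ vanishes on all shuffles if and only if $\sum_u f(u)u$ is a Lie polynomial. Fix a letter $p$. The multilinear Lie polynomials have the basis $[\dots[[p,u_1],u_2],\dots,u_{m-1}]$. The coefficient of a word $ApB$ in this bracket is $(-1)^{|A|}$ if $u$ is a shuffle of $B$ with the reverse of $A$, and it is zero otherwise. Hence $\sum_u f(u)u$ is a Lie polynomial if and only if $f$ vanishes on the right hand sides of \eqref{eq:KK} for all orderings of the basis.
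\end{proof}

\subsection{Dependence on the symbol}

From now on we embed the lattice $\Lambda$ in $\C$ so that the images of a basis are algebraically independent. The degree one part $\mathbf M(\Lambda)_1$ has a basis of elements $[v]=[-v]$, where $v$ is a primitive vector. Nonproportional linear forms are multiplicatively independent. Therefore
\begin{equation}\label{eq:inj}
\mathbf M(\Lambda)_1\to\cL_1,\quad[v]\mapsto\log v,\qquad\text{is injective.}
\end{equation}
So we may view $\sym\,\Cor(c)$ as a combination $s(c)$ of words in the letters $[v]$, modulo shuffles. The map $s$ is well defined on $\cT(\Lambda)$. Since the symbol vanishes on $\cZ$, Theorem \ref{th:gen} gives
\begin{equation}\label{eq:samesymbol}
s(D_hc)=s(c).
\end{equation}

A coloring $h$ of $c$ extends uniquely to an affine function on $\Lambda$. Let $\ell$ be its linear part. Define a linear map $q_\ell$ on words as follows. If the signs of the vectors can be chosen so that $d_1,\dots,d_m$ is a basis with all $\ell(d_i)=-1$, then $q_\ell([d_1]\otimes\dots\otimes[d_m])=(d_1,\dots,d_m,0)$. All other words are sent to zero. By \eqref{eq:sh1}, the map $q_\ell$ kills shuffles. By \eqref{eq:symbol},
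\begin{equation}\label{eq:q}
D_h(c)=q_\ell\big(s(c)\big).
\end{equation}
In particular, $\Pi_h(c)$ satisfies the cyclic symmetry and the relations \eqref{eq:sh1} when points and colors are permuted together.

\begin{Rem}\label{rem:KV}
Suppose that one color occurs twice. Using \eqref{eq:sh1} and cyclic symmetry, the two points of this color can be made adjacent, by the argument at the end of the proof of Lemma \ref{lem:interval}. For $k=2$, formula \eqref{eq:KK} is the shuffle of the single letter $v_1$ with $v_2\cdots v_m$. This is the linearized divergence condition of KV theory, see \cite{RS}.
\end{Rem}

\begin{Lemma}\label{lem:three}
Let $h'\neq h$ be nonconstant colorings with $h'_i\leq h_i$ for all $i$. Then in $\cT(\Lambda)$
\begin{equation}\label{eq:three}
\Pi_h(c)-\Pi_{h'}(c)=\sum_{\text{\rm contractions of }(c,h')}\varepsilon\ \Pi_{(h_{j_1},\dots,h_{j_m},1)}(d_1,\dots,d_m,0),
\end{equation}
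where $d_k=z_{j_k}-z_{i_k}$ with $h'_{i_k}=1$ and $h'_{j_k}=0$.
\end{Lemma}

\begin{proof}
Let $\ell$ be the linear part of $h$. Since $h_{i_k}=1$, we have $\ell(d_k)+1=h_{j_k}$. So the colorings on the right hand side have linear part $\ell$. They are nonconstant, because every point of $c$ belongs to a selected pair. By \eqref{eq:q} and \eqref{eq:samesymbol}, the right hand side equals
\[
D_{h'}c-q_\ell\,s(D_{h'}c)=D_{h'}c-q_\ell\,s(c)=D_{h'}c-D_hc,
\]
which is the left hand side.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The additive realization}

\begin{Prop}\label{prop:rho}
Correlators define a morphism of Lie coalgebras
\[
\rho:\mathbf M(\Lambda)\to\cL/\cZ^0.
\]
It sends $\Pi_h(c)$ to the class of $\Cor(h)$. In particular, for $\Lambda=\Z^m$ it induces a surjection $(P_m)_{\GL_m(\Z)}\to\cZ_m/\cZ^0_m$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:interval}, the relations \eqref{eq:sh2} are combinations of pentagon elements with interval colorings. By Theorem \ref{th:gen} and Lemma \ref{lem:Z}(i), these are sent to $\cZ^0$. So $\rho$ is well defined, and it respects cobrackets by (C2). The value $\rho(\Pi_h(c))$ does not depend on $c$, so the restriction of $\rho$ to $P_m$ is invariant. It is onto $\cZ_m/\cZ^0_m$ by the definition of $\cZ$.
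\end{proof}

Together with Example \ref{ex:8}, this proves \eqref{eq:witness}.

\begin{proof}[Proof of Theorem \ref{th:trunc}]
We may assume $k\geq2$. Since $\mathfrak g$ is free of rank greater than one, there is a nonzero homogeneous bracket $\xi$ of $k$ of its generators. Let $m$ be its weight. Then $\xi$ is a nonzero functional on $\cZ_m/\cZ_m^0$. By Proposition \ref{prop:rho}, $\xi\circ\rho$ is a nonzero functional on $P_m$. By Lemma \ref{lem:Z}(ii), it vanishes on every pentagon element in which one color occurs at most $k$ times.
\end{proof}

\subsection{Cohomology of the modular complex}

\begin{Lemma}\label{lem:H1}
There is an integer $2\leq m_0\leq8$ with $H^1(C^\bullet(\Z^{m_0}))\neq0$.
\end{Lemma}

\begin{proof}
Take $\Lambda=\Z^8$, and let $\bar\rho:\mathbf M(\Lambda)\to\cL/\cZ$ be the morphism of Lie coalgebras induced by $\rho$. It is injective in degree one by \eqref{eq:inj}. It is not injective in degree $8$, because it kills the nonzero element \eqref{eq:witness}.

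Let $x\neq0$ be an element of its kernel of minimal degree $m_0$. Then $(\bar\rho\wedge\bar\rho)(\delta x)=0$. Since $\bar\rho$ is injective in degrees below $m_0$, we get $\delta x=0$.

The cobracket sends $M(L)$ to the sum of the spaces $M(L')\wedge M(L'')$ with $L'\oplus L''=L$. Hence each component of $x$ in a space $M(L)$ is also killed by $\delta$. A nonzero component is a nonzero class in $H^1(C^\bullet(L))$.
\end{proof}

\begin{Lemma}\label{lem:res}
Let $\Lambda=L\oplus\Z v$ with $L\neq0$. Then $x\mapsto x\wedge[v]$ induces an injection $H^k(C^\bullet(L))\to H^{k+1}(C^\bullet(\Lambda))$.
\end{Lemma}

\begin{proof}
The map commutes with differentials, since $\delta[v]=0$. We construct a left inverse $\res:C^{k+1}(\Lambda)\to C^k(\Lambda/\Z v)$. On a summand in which one of the lattices is $\Z v$, put
\[
\res(x_1\wedge\dots\wedge x_k\wedge[v])=\bar x_1\wedge\dots\wedge\bar x_k,
\]
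where the bar denotes the projection to $\Lambda/\Z v$. On all other summands put $\res=0$.

On summands of the first kind, $\res$ clearly commutes with the differential. On a summand of the second kind, the differential can create a factor $[v]$ only from a simplex $c$ with two cyclically adjacent points such that $z_{i+1}-z_i=\pm v$. By \eqref{eq:delta}, the corresponding terms of $\delta c$ are
\[
\big((\dots,\widehat{z_i},z_{i+1},\dots)-(\dots,z_i,\widehat{z_{i+1}},\dots)\big)\wedge[v].
\]
The two simplices have the same image modulo $v$, so $\res$ kills these terms. Thus $\res$ is a chain map. Under the identification $L\cong\Lambda/\Z v$, we have $\res(x\wedge[v])=x$.
\end{proof}

Theorem \ref{th:nonexact} follows from Lemma \ref{lem:H1} by applying Lemma \ref{lem:res} $m-m_0$ times. Note that this proof uses neither Brown's theorem nor Theorem \ref{th:DD}.

\subsection{Coinvariants}

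We now show that the surjection of Proposition \ref{prop:rho} is injective. Let $E_m$ be the space of functions $\varphi:\{0,1\}^{m+1}\to\Q$ that vanish on constant words, are cyclically invariant, satisfy \eqref{eq:sh1}, and satisfy
\begin{equation}\label{eq:E}
\varphi(h)-\varphi(h')=\sum_{\text{contractions of }(c,h')}\varepsilon\ \varphi(h_{j_1},\dots,h_{j_m},1)
\end{equation}
for all pairs $h,h'$ as in Lemma \ref{lem:three}.

\begin{Lemma}\label{lem:E}
For $m\geq3$, the space $E_m$ embeds into the weight $m$ part of $\grt$.
\end{Lemma}

\begin{proof}
We use the Lie algebras $\mathfrak{tder}_n$ of tangential derivations \cite{AT}. An element is a tuple $u=(a_1,\dots,a_n)$ of Lie polynomials in $e_1,\dots,e_n$, which we let act by $e_r\mapsto[a_r,e_r]$. There are embeddings $\mathfrak t_n\subset\mathfrak{tder}_n$, compatible with the cosimplicial differential $d$. The element $t_{ab}$ has components $a_a=e_b$ and $a_b=e_a$, and its other components vanish.

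Let $\varphi\in E_m$. Identify the colors $1$ and $0$ with letters $X$ and $Y$, and put
\[
\psi=\sum_g\varphi(g,1)\,g,\qquad\psi'=\sum_g\varphi(g,0)\,g,
\]
where $g$ runs over the words of length $m$. By \eqref{eq:sh1} these are Lie polynomials, so $u=(\psi,\psi')$ belongs to $\mathfrak{tder}_2$. We claim that
\begin{equation}\label{eq:du}
du=u^{2,3}-u^{12,3}+u^{1,23}-u^{1,2}=(-1)^m\psi(t_{12},t_{13}).
\end{equation}

We compare the coefficients of a word $e_{r_0}\cdots e_{r_{m-1}}$ in the components with index $r_m$. Suppose first that one of the indices $1,2,3$ is missing from $(r_0,\dots,r_m)$. Then the terms of $du$ vanish or cancel in pairs. The right hand side also vanishes, because $\psi$ contains neither $X^m$ nor $Y^m$.

Suppose now that all three indices occur. Put $h_i=1$ when $r_i\in\{1,2\}$ and $h'_i=1$ when $r_i=1$, and let the other colors be $0$. The coefficient in $du$ is then $\varphi(h')-\varphi(h)$.

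To compute the right hand side, fix $r=r_m$. For $u'=(a_1,a_2,a_3)\in\mathfrak{tder}_3$, put $N(u')f=u'(f)+fa_r$. This is a representation on the free associative algebra, and $N(u')1=a_r$. The operator $N(t_{ab})$ inserts $e_b$ next to a letter $e_a$, or $e_a$ next to a letter $e_b$. The sign is $+$ for an insertion on the left and $-$ for one on the right. The index $r$ acts as an additional last letter, which admits insertions only on its left.

So the transposes of $N(t_{12})$ and $N(t_{13})$ perform exactly the steps of a contraction of $(c,h')$. A step is of type $t_{12}$ if $h_{j_k}=1$ and of type $t_{13}$ if $h_{j_k}=0$. The first step carries the index $k=m$. Hence the right hand side of \eqref{eq:E} is the coefficient of our word in $N(\psi^{\rm rev}(t_{12},t_{13}))1$, where $\psi^{\rm rev}=(-1)^{m-1}\psi$ is the reverse of $\psi$. Thus \eqref{eq:E} gives \eqref{eq:du}.

Since $t_{12}+t_{13}+t_{23}$ is central in $\mathfrak t_3$, we have $du=\chi(t_{12},t_{23})$ with $\chi(X,Y)=(-1)^m\psi(X,-X-Y)$. The identity $d^2u=0$ is then the pentagon equation \eqref{eq:pentagon} for $\chi$. So $\chi\in\grt$. If $\chi=0$, then $\varphi$ vanishes on the words ending in $1$, and $\varphi=0$ by cyclic invariance.
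\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coinv}]
For $m=2$ all nonconstant colorings are interval words, and both sides vanish. Let $m\geq3$.

For $\xi\in\cZ_m^*$, the function $h\mapsto\xi(\Cor(h))$ belongs to $E_m$. This follows from (C1) and from Theorem \ref{th:gen} applied to \eqref{eq:three}. We get an injection $\cZ_m^*\to E_m$. By Theorem \ref{th:DD} we have $\grt\cong\mathfrak g$, so Lemma \ref{lem:E} shows that this injection is bijective.

Let $\lambda$ be an invariant functional on $P_m$. The group $\GL_m(\Z)$ acts transitively on simplices, so $\varphi(h)=\lambda(\Pi_h(c))$ depends only on $h$. Extend $\varphi$ by zero to constant words. By \eqref{eq:q} and Lemma \ref{lem:three}, $\varphi$ belongs to $E_m$. Hence $\varphi(h)=\xi(\Cor(h))$ for some $\xi\in\cZ_m^*$.

By Lemma \ref{lem:interval}, $\varphi$ vanishes on interval words. So $\xi$ vanishes on $\cZ^0_m$ by Lemma \ref{lem:Z}(i), and $\lambda=\xi\circ\rho$. We have shown that every invariant functional on $P_m$ factors through the surjection of Proposition \ref{prop:rho}. This surjection is therefore an isomorphism, and \eqref{eq:Zquot} completes the proof.
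\end{proof}

Finally, the Hilbert series of $U\mathfrak g$ is $(1-t^2)/(1-t^2-t^3)$, which gives $\dim\mathfrak g_m\sim\alpha^m/m$. A set of generators of the module $P_m$ spans its coinvariants, whose dimension is at least $\dim\mathfrak g_m-1$. This yields the lower bound stated in the Introduction.

\end{document}
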